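\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\x{\mathbf x}
\newcommand\dd{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\ind[1]{\mathbf 1_{\{#1\}}}
\newcommand\br[1]{\langle #1\rangle}
\newcommand\HS[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\dist{dist}

\title[Inertia moments of Schatten balls]{Inertia moments of Schatten balls:\\ higher-order asymptotics and their exact range}
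\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the moments of the Hilbert--Schmidt norm on the Schatten $p$-ball for every $0<p\le\infty$. The $n\times n$ matrices may be real, complex or quaternionic, with or without the self-adjointness constraint. For the ratio of the $q$-th to the second inertia moment, we find the terms of order $n^{-2}$ and $n^{-3}$, with a remainder of order $n^{-4}$ up to a power of $\log n$. This follows from an expansion that is uniform in $q$ up to an explicit threshold of order $n^{\min(2,1+p/2)}$. The threshold is sharp, including its constant.
\end{abstract}
\subjclass{52A23, 46B09, 60B20, 82B05}
\keywords{Schatten balls; inertia moments; thin shell; log-gases; Freud weights}

\maketitle

\section{Introduction}

Fix $\F\in\{\R,\C,\mathbb H\}$ and put $\beta=\dim_\R\F$. In this paper $E$ is the matrix space $\mathcal M_n(\F)$ or its self-adjoint part, with the Hilbert--Schmidt norm. Its real dimension $d=d_n$ is $\beta n^2$ in the first case and $\beta n(n-1)/2+n$ in the second. For $0<p\le\infty$, the Schatten ball $B_E(S_p^n)$ consists of the matrices of $E$ whose vector of singular values lies in the unit ball $B_p^n$ of $\ell_p^n$. It is convex when $p\ge1$.

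Let $T$ be uniformly distributed in $B_E(S_p^n)$. For $q>-d$ we consider
\[
I_q=\frac{(\E\HS T^q)^{1/q}}{|B_E(S_p^n)|^{1/d}}
\qquad\text{and}\qquad
\Lambda(q)=\log\E\HS T^q,
\]
where $|\cdot|$ denotes volume and $I_0$ is defined by continuity. Our subject is the behavior of the inertia moments $I_q$ as $n\to\infty$, with $q$ allowed to depend on $n$.

\subsection{Earlier work.}

The ratio $I_4/I_2$ is the object of the variance conjecture. For general convex bodies this conjecture was proved by Klartag and Lehec~\cite{KL}; see~\cite{CK} for the sharp constant and~\cite{BKL} for the stronger Kannan--Lov\'asz--Simonovits conjecture. These universal bounds do not determine the asymptotics of a given family of bodies.

For Schatten balls with $p\ge1$, Gu\'edon and Paouris~\cite{GP} proved concentration of mass at speed $n^{\min(2,1+p/2)}$, with unspecified constants. The variance for the operator norm was studied by Radke and Vritsiou~\cite{RV,Vr}. The result that we improve is due to Dadoun, Fradelizi, Gu\'edon and Zitt~\cite[Theorem~1.2]{DFGZ}: for self-adjoint matrices, $3<p<\infty$ and fixed $q>0$,
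\begin{equation}\label{eq:old}
\frac{I_q}{I_2}=1+\frac{(q-2)(p-2)^2}{16p^2d}+o\Bigl(\frac1d\Bigr).
\end{equation}
The central limit theorem of Dworaczek Guera, Memin and Pain~\cite{DMP} extends their argument to $p\ge2$. When $p$ is an even integer, the underlying log-gas has an analytic potential, and the all-order expansions of~\cite{BG} are available for it.

On the exponential scale, Kabluchko, Prochno and Th\"ale~\cite{KPT} proved a large deviation principle for the spectrum of $T$. Wang and Zeng~\cite{WZ} recently found the speed and the rate of the large deviations of its Schatten norms.

\subsection{Results.}

For the Euclidean ball $\E\HS T^q=d/(d+q)$, so we assume $p\ne2$. When $p=\infty$, rational functions of $p$ are replaced by their limits. Let $\mu_p$ be the Ullman distribution on $[-1,1]$, whose density is
\[
f_p(x)=\frac p\pi\int_{|x|}^1\frac{t^{p-1}\,\dd t}{\sqrt{t^2-x^2}},
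\qquad f_\infty(x)=\frac1{\pi\sqrt{1-x^2}}.
\]
In particular $f_2(x)=\frac2\pi\sqrt{1-x^2}$. Set $\kappa_\infty=1/32$ and, for $p<\infty$,
\[
\kappa_p=\frac{(p+2)^2}{16p^2}\Bigl(\frac p2-\frac1{\pi^2}\int_{-1}^1\frac{p+2-4x^2}{f_p(x)}\,\dd x\Bigr),
\qquad
\gamma_p=\int_0^1\frac{t^{p-1}\,\dd t}{\sqrt{1-t^2}}.
\]
For $p<2$ let $\vartheta_p=\min_{u>0}u^{p/2}/\log(1+u)$. The critical order is
\[
q_n^*=\begin{cases}
\dfrac{3p^2}{p^2-4}\,d&\text{if }2<p\le\infty,\\[2ex]
4\gamma_p\vartheta_p\Bigl(\dfrac p{2p+4}\Bigr)^{p/2}n^{p/2-1}\,d&\text{if }0<p<2.
\end{cases}
\]

\begin{theorem}[Expansion of the inertia moments]\label{thm:main}
Let $E$ be any of the six spaces above, $p\in(0,\infty]\setminus\{2\}$ and $\eps\in(0,1)$. As $n\to\infty$, uniformly for
\begin{equation}\label{eq:range}
-(1-\eps)\,d\le q\le(1-\eps)\,q_n^*,
\end{equation}
we have
\[
\log\frac{I_q}{I_2}=(q-2)\left(\frac{(p-2)^2}{16p^2d}+\frac{(2-\beta)\,\kappa_p\,n}{d^2}
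+O\Bigl(\frac{|q|+\log^{32}n}{d^2}\Bigr)\right).
\]
\end{theorem}

Thus~\eqref{eq:old} holds for every $p>0$ and every real $q$, and self-adjointness is not needed. Its error term is an explicit multiple of $n^{-3}$, which vanishes over $\C$, plus $O(n^{-4}\log^{32}n)$. A remainder of order $n^{-4}$ is already present for the Euclidean ball. We do not claim that the logarithmic factor is necessary.

\begin{corollary}[Width and shape of the shell]\label{cor:var}
For $E$ and $p$ as above,
\[
d\,\frac{\Var\HS T^2}{(\E\HS T^2)^2}
=\frac{(p-2)^2}{2p^2}+\frac{8(2-\beta)\kappa_p\,n}{d}+O\Bigl(\frac{\log^{32}n}{n^2}\Bigr).
\]
Moreover, $\sqrt d\,(\log\HS T-\E\log\HS T)$ converges in law to a centered Gaussian variable with variance $(p-2)^2/(8p^2)$.
\end{corollary}

Both statements come from a finer one, which keeps its precision when $|q|$ is of order $d$ and expands every cumulant of $\log\HS T$. Put
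\[
\alpha=\frac12-\frac1p,\qquad\eta=\frac{p-2}{p+2},\qquad s_*=\frac p{|p-2|},\qquad
\tau(s)=(1+s)(1+\eta s)-1.
\]
Then $\tau'>0$ on $(-1,s_*)$, and $\tau(s_*)=3p^2/(p^2-4)$ if $p>2$. Let
\[
\nu_s=(1+s)\mu_p-s\mu_2 .
\]
For $-1\le s\le s_*$ this is a probability measure, whose density we call $\rho_s$. Let $H(s)=-\int\rho_s\log\rho_s-\alpha s$. We define two analytic functions of $\tau=\tau(s)$, $-1<s<s_*$, by
\begin{align*}
F(\tau)&=\frac\tau2\log(1+\alpha s)-\frac{1+\tau}p\log(1+\eta s)+\alpha\Bigl(s-\frac\tau2\Bigr),\\
G(\tau)&=H(s)-H(0)-\frac{H'(0)}{1+\eta}\,\tau.
\end{align*}

\begin{theorem}[Uniform expansion, with all derivatives]\label{thm:profile}
Under the assumptions of Theorem~\ref{thm:main}, write
\[
\Lambda(q)=q\,\E\log\HS T+d\,F\Bigl(\frac qd\Bigr)+\Bigl(1-\frac\beta2\Bigr)n\,G\Bigl(\frac qd\Bigr)+R_n\Bigl(\frac qd\Bigr).
\]
Then $R_n(0)=R_n'(0)=0$, and for each $k\ge2$ we have $R_n^{(k)}(q/d)=O(\log^{16k}n)$ uniformly in the range~\eqref{eq:range}.
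\end{theorem}

The lower end of~\eqref{eq:range} cannot pass $-d$, where the moments become infinite. The upper end is sharp too.

\begin{theorem}[Past the critical order]\label{thm:beyond}
Let $q=q_n$ depend on $n$.
\begin{enumerate}
\item Let $p<2$. If $q/q_n^*\to t\in(0,\infty)$, then
\[
\frac{I_q}{I_2}\longrightarrow\max_{u\ge0}\ \sqrt{1+u}\,\exp\Bigl(-\frac{u^{p/2}}{2t\vartheta_p}\Bigr),
\]
and the limit exceeds $1$ exactly when $t>1$. If $q/q_n^*\to\infty$, then
\[
(\E\HS T^q)^{1/q}\sim(1+d/q)^{-1/p}(1+q/d)^{-d/(pq)}.
\]
\item Let $p>2$, and extend $F$ to all $\tau>0$ by the same formula. If $q/d\to\tau\in(\tau(s_*),\infty)$, then $\log(I_q/I_2)$ has a limit strictly smaller than $F(\tau)/\tau$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:beyond} is only a first-order statement, and we include it to establish sharpness. Its first limit, and the leading term $F$ for negative $q$, are the moment counterparts of rate functions in~\cite{WZ}. The role of a single large eigenvalue in (i) is explained there and in~\cite{Au}. Part (ii) rests on~\cite{KPT}. The main new results are Theorems~\ref{thm:main} and~\ref{thm:profile}.

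\subsection{Strategy of proof.}

As in~\cite{GP,DFGZ}, we pass to a log-gas with potential $|x|^p$. We keep the factor $\|\x\|_2^q$ inside the Gibbs measure, and choose the scale so that the equilibrium measure is $\nu_s$. Its support then does not depend on $q$.

We first show that every interval contains the number of particles predicted by $\nu_s$, up to a power of $\log n$. This step uses no smoothness of the potential. It combines Ameur's use of random Lagrange polynomials~\cite{Am,AMR} with an idea of Blatt and Totik~\cite{Bl,To}: the zeros of a polynomial are well distributed if its derivative at the zeros is not much smaller than its norm.

We then differentiate the partition function along the monotone transport between the measures $\nu_s$. This is the change-of-variables method of~\cite{Sh,BFG,BLS}. Its Jacobian produces the entropy term, as in the volume expansions of~\cite{DMP,So}. The restriction $p>3$ in~\cite{DFGZ} comes from asking the transport field to be of class $\mathcal C^3$. With the counting estimate, a Lipschitz field whose higher derivatives obey scale-invariant bounds is enough, and such bounds hold for every $p>0$.

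\subsection{Organization of the paper.}

Section~\ref{sec:reduction} introduces the tilted gas, and Section~\ref{sec:bounds} locates its particles. The theorems are proved in Section~\ref{sec:asymptotics}. The proofs of three elementary lemmas on the measures $\nu_s$ are collected in Section~\ref{sec:properties}.

Throughout, $n$ is large. Constants $C$ may change from line to line and depend on fixed parameters such as $p$, $\eps$ and the order of a derivative. They never depend on $n$, $q$ or $s$.

\section{Reduction to a tilted log-gas}\label{sec:reduction}

Let $a=1$ in the self-adjoint case and $a=2$ otherwise, and put
\[
c=(a-1)(\beta-1),\qquad N=\frac{a\beta n^2}2,\qquad m=\Bigl(1-\frac\beta2\Bigr)n,
\]
so that $d=N+(2-a)m$. Weyl's integration formula \cite[Propositions~4.1.1 and~4.1.3]{AGZ} gives
\[
\E\HS T^q=\frac{\int_{B_p^n}\|\x\|_2^q\,J(\x)\,\dd\x}{\int_{B_p^n}J(\x)\,\dd\x},
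\qquad J(\x)=\prod_{i<j}|x_i^a-x_j^a|^\beta\prod_i|x_i|^c.
\]
The function $J$ is homogeneous of degree $d-n$. Let $L$ be the empirical probability measure of the $n$ points $x_j$ if $a=1$, and of the $2n$ points $\pm x_j$ if $a=2$. For a measure $\lambda$ we write
\[
\br{\lambda,g}=\int g\,\dd\lambda,\qquad U_\lambda(z)=\int\log|z-v|\,\lambda(\dd v),\qquad\Sigma(\lambda)=\br{\lambda,U_\lambda}.
\]

Let $V_p(x)=2\gamma_p|x|^p$, so that $V_2(x)=2x^2$. Let $V_\infty$ be $0$ on $[-1,1]$ and $+\infty$ elsewhere. Set
\[
\zeta_p=V_p-2U_{\mu_p}-2\log2-\frac2p,\qquad\omega_s=(1+s)\zeta_p-s\zeta_2 .
\]
Then
\begin{equation}\label{eq:EL}
(1+s)V_p-sV_2=2U_{\nu_s}+\omega_s+2\log2+\frac2p-2\alpha s.
\end{equation}
The following facts are checked in Section~\ref{sec:properties}.

\begin{lemma}[Equilibrium measures]\label{lem:eq}\leavevmode
\begin{enumerate}
\item There is $\theta>0$ such that $\mu_p(I)\le C|I|^\theta$ for all intervals $I$. If $p<\infty$, then $xf_p(x)$ is bounded. The ratio $w=f_2/f_p$ has supremum $1+1/s_*$ on $(-1,1)$. Hence, for $s\ge-1$, the density $\rho_s=(1+s-sw)f_p$ is nonnegative if and only if $s\le s_*$.
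\item For every $p$, including $p=2$, the even function $\zeta_p$ vanishes on $[-1,1]$, is nondecreasing on $[1,\infty)$, and satisfies $\zeta_p\le V_p$. If $p<\infty$, then $\zeta_p(x)\asymp(x-1)^{3/2}$ on $[1,2]$ and $\zeta_p\sim V_p$ at infinity. Moreover, $\zeta_2\le\zeta_p$ if $p>2$, and $\zeta_2(x)\le\frac2p|x|^{2-p}\zeta_p(x)$ if $p<2$.
\item For every $s\ge-1$,
\begin{gather*}
\br{\nu_s,V_p}=\frac{1+\eta s}p,\qquad\br{\nu_s,V_2}=\frac{1+\eta}2(1+\alpha s),\qquad\tau(s)=2s\br{\nu_s,V_2},\\
U_{\nu_s}(0)=U_{\mu_p}(0)+\alpha s,\qquad\Sigma(\nu_s)=\Sigma(\mu_p)+\alpha\Bigl(s-\frac{\tau(s)}2\Bigr).
\end{gather*}
\end{enumerate}
\end{lemma}

We parametrize the order of the moment by $q=N\tau(s)$. Let $\cA_n$ be the set of $s\in(-1,s_*)$ for which $q$ satisfies~\eqref{eq:range}. For large $n$, the sets $\cA_n$ lie in the interior of one compact interval $\cA\subset(-1,s_*)$. If $p<2$, then $s\le Cn^{p/2-1}$ on $\cA_n$. For $s\in\cA_n$, define a probability measure on $\R^n$ by
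\[
\Q_s(\dd\x)=\frac1{Z(s)}\,\br{L,V_2}^{q/2}\,e^{-(1+s)N\br{L,V_p}}J(\x)\,\dd\x,
\]
and write $\E_s$ for its expectation. For $p<\infty$ we put $A=2\gamma_pN/n$, so that $N\br{L,V_p}=A\|\x\|_p^p$.

\begin{lemma}[From inertia to the partition function]\label{lem:polar}
Up to an affine function of $q=N\tau(s)$,
\begin{equation}\label{eq:LambdaZ}
\Lambda(q)=\log Z(s)+\frac{d+q}p\log(1+s)-\log\Gamma\Bigl(1+\frac{d+q}p\Bigr).
\end{equation}
If $p=\infty$, then $\|\x\|_\infty^{d+q}$ is uniform on $[0,1]$ under $\Q_s$. If $p<\infty$, then $(1+s)A\|\x\|_p^p$ has the Gamma law with shape $(d+q)/p$ under $\Q_s$, and for all $q>-d$,
\begin{equation}\label{eq:polar}
\E_0\|\x\|_2^q=A^{-q/p}\,\frac{\Gamma(1+(d+q)/p)}{\Gamma(1+d/p)}\,\E\HS T^q.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity, the measure $\|\x\|_2^qJ(\x)\,\dd\x$ gives $rB_p^n$ a mass proportional to $r^{d+q}$. This identifies the laws. For $p<\infty$ and $t>0$ it also gives
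\[
\int_{\R^n}\|\x\|_2^q\,e^{-t\|\x\|_p^p}J\,\dd\x=t^{-\frac{d+q}p}\,\Gamma\Bigl(1+\frac{d+q}p\Bigr)\int_{B_p^n}\|\x\|_2^q\,J\,\dd\x,
\]
which implies both formulas. For $p=\infty$, \eqref{eq:LambdaZ} is Weyl's formula.
\end{proof}

\section{Discrepancy and moment bounds}\label{sec:bounds}

We begin with gases that carry no factor $\|\x\|_2^q$. Fix $\theta\in(0,1)$. Let $\nu$ be an even probability measure on $[-1,1]$ with $\nu(I)\le\theta^{-1}|I|^\theta$ for all intervals $I$. Let $\omega\colon\R\to[0,\infty]$ be an even Borel function that vanishes on $[-1,1]$ and satisfies $\omega(x)\ge\theta|x|^\theta$ for $|x|\ge2$. Let $\PP_{\nu,\omega}$ be the probability measure with density proportional to $Je^{-N\br{L,2U_\nu+\omega}}$, and put
\[
\Delta=n\sup_I|L(I)-\nu(I)|+n\max_j\omega(x_j),
\]
the supremum being over intervals. For example, $\Q_0=\PP_{\mu_p,\zeta_p}$.

\begin{proposition}[Discrepancy]\label{pro:disc}
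There is $C$, depending only on $\theta$, such that for $n\ge C$ and $t\ge\log n$,
\[
\PP_{\nu,\omega}(\Delta>Ct\log n)\le e^{-t}.
\]
\end{proposition}

\begin{proof}
Let $\tilde\nu$ and $S$ be the images of $\nu$ and $[-1,1]$ under $x\mapsto x^a$. Put $U=U_{\tilde\nu}$, so that $U(x^a)=aU_\nu(x)$. We have $\tilde\nu(I)\le C|I|^{\theta/2}$. If $|z-z'|=\delta$, then
\[
U(z')-U(z)\le\int\log\Bigl(1+\frac\delta{|z-v|}\Bigr)\tilde\nu(\dd v)
\le C\int_0^\infty\frac{u^{\theta/2}\,\delta\,\dd u}{u(u+\delta)}\le C\delta^{\theta/2}.
\]
Put $r=n^{-2/\theta}$. On any disc of radius $r$, the oscillation of $nU$ and the mass of $n\tilde\nu$ are at most $C$.

For a polynomial $Q$ of degree at most $n$, let $\|Q\|=\max_S|Q|e^{-nU}$. The maximum principle gives $|Q|\le\|Q\|e^{nU}$ on $\C$. Let $y_j=x_j^a$, $P(z)=\prod_j(z-y_j)$ and $P_j(z)=P(z)/(z-y_j)$. Letting $z\to\infty$ shows that $\|P\|\ge1$.

\smallskip\noindent
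1) \emph{A lower bound on $|P'(y_j)|$.}
Given the other particles, $x_j$ has density proportional to $u_j(x)^\beta|x|^c$, where
\[
u_j(x)=|P_j(x^a)|\,e^{-nU(x^a)-an\omega(x)/2}.
\]
Let $\|P_j\|$ be attained at $y^*\in S$. On the disc of radius $r$ about $y^*$ we have $|P_j|\le C|P_j(y^*)|$. By Cauchy's estimate, $|P_j|\ge|P_j(y^*)|/2$ on a concentric disc of radius $r/C$. Hence
\[
\int u_j(x)^\beta|x|^c\,\dd x\ge n^{-C}\|P_j\|^\beta .
\]
The function $(1+|x|)^{-2\beta}|x|^c$ is integrable. So, for $C'$ large enough, the event
\[
u_j(x_j)\le e^{-C't}\|P_j\|(1+|x_j|)^{-2}
\]
has conditional probability at most $e^{-t}/n$. Also $\|P\|\le(1+|x_j|)^2\|P_j\|$, and $(1+|x|)^4\le Ce^{n\omega(x)/4}$. Therefore, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:derivative}
|P'(y_j)|\ge\|P\|\,e^{nU(y_j)+n\omega(x_j)/4-Ct}\qquad\text{for all }j.
\end{equation}
The rest of the proof is deterministic and assumes~\eqref{eq:derivative}.

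\smallskip\noindent
2) \emph{Confinement.}
Since the zeros are real,
\[
|P'(y_j)|\le|P_j(y_j+ir)|=r^{-1}|P(y_j+ir)|\le Cr^{-1}\|P\|e^{nU(y_j)}.
\]
Thus $n\omega(x_j)\le Ct$. If some $|x_j|\ge2$, this forces $t\ge n/C$, and the bound on $\Delta$ follows. We may therefore assume that all $y_j$ lie in $[-4,4]$.

\smallskip\noindent
3) \emph{The size of $P$ off the real line.}
Let
\[
\mathcal D=\{z:|z|\le8,\ \dist(z,[-4,4])\ge r/(2n)\}.
\]
Let $Q$ be the monic polynomial of degree $n-1$ whose zeros are quantiles of $\tilde\nu$ of orders $1/n,\dots,(n-1)/n$. The counting function of these zeros is within $1$ of the distribution function of $n\tilde\nu$. For $z\in\mathcal D$, the function $v\mapsto\log|z-v|$ is $O(\log n)$ on $S$ and has at most two monotone pieces. Integration by parts gives
\[
\bigl|\log|Q|-nU\bigr|\le C\log n\quad\text{on }\mathcal D .
\]
In particular $|Q(y_j)|\le|Q(y_j+ir)|\le n^Ce^{nU(y_j)}$. By~\eqref{eq:derivative}, the numbers $r_j=Q(y_j)/P'(y_j)$ satisfy $|r_j|\le e^{Ct}/\|P\|$. Lagrange interpolation gives
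\[
\frac{Q(z)}{P(z)}=\sum_j\frac{r_j}{z-y_j},\qquad\sum_jr_j=1.
\]
The second identity yields $\|P\|\le e^{Ct}$. The first, with $\|P\|\ge1$, yields $|Q/P|\le e^{Ct}$ on $\mathcal D$. Hence $|\log|P|-nU|\le Ct$ on $\mathcal D$.

\smallskip\noindent
4) \emph{Counting the zeros.}
The function
\[
\Phi(z)=\sum_j\log(z-y_j)-n\int\log(z-v)\,\tilde\nu(\dd v)
\]
is holomorphic off $[-4,4]$ and real at $6$. Its real part is $O(t)$ on $\mathcal D$. For $|y|\le5$, consider the polygonal path through $6$, $6+i$, $y+i$ and $y+ir/n$. Along it, the gradient estimate for harmonic functions gives $|\Phi'(z)|\le Ct/\dist(z,[-4,4])$. Therefore $|\operatorname{Im}\Phi(y+ir/n)|\le Ct\log n$. Now
\[
\ind{v\ge y+r}-\frac1n\le\frac1\pi\arg\Bigl(y+\frac{ir}n-v\Bigr)\le\ind{v>y-r}+\frac1n,
\]
and $n\tilde\nu([y-r,y+r])\le C$. So the counting function of the $y_j$ is within $Ct\log n$ of the distribution function of $n\tilde\nu$. This proves the result for $a=1$. It does so for $a=2$ as well, because $L$ and $\nu$ are then both even.
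\end{proof}

Integration by parts gives $|\br{L-\nu,V_2}|\le C(\Delta/n)(1+\max_jx_j^2)$. Since also $\max_j|x_j|\le2+(\Delta/(\theta n))^{1/\theta}$, the proposition implies
\begin{equation}\label{eq:second}
\E_{\nu,\omega}|\br{L-\nu,V_2}|\le\frac{C\log^2n}n.
\end{equation}

When $p<2$, the factor $\|\x\|_2^q$ can push a particle far from $[-1,1]$. The next lemma measures the cost of this. Put
\[
M=\frac n2\br{\mu_p,V_2}=\frac{np}{2p+4},\qquad b_n=AM^{p/2}\sim\frac{q_n^*}{2\vartheta_p}.
\]

\begin{lemma}[Large particles]\label{lem:large}
Let $p<2$ and $\delta\in(0,1)$. There is $B\ge1$ such that $X=(\sum_jx_j^2\ind{|x_j|>B})^{1/2}$ satisfies
\begin{equation}\label{eq:large}
\E_0e^{(1-\delta)AX^p}\le e^{C\log^4n},\qquad
\Q_0\bigl(\|\x\|_2^2>(1+\delta)M+X^2\bigr)\le e^{-n^2/C}.
\end{equation}
Consequently, for $u_0\ge0$ and $0\le q=O(q_n^*)$,
\begin{equation}\label{eq:upper}
\frac{\E_0\bigl[\|\x\|_2^q\ind{X^2\ge u_0M}\bigr]}{M^{q/2}}
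\le e^{C\log^4n}\sup_{u\ge u_0}(1+\delta+u)^{\frac q2}e^{-(1-\delta)b_nu^{p/2}}+e^{-n^2/C}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $B$ so that $(1-\delta)V_p\le(1-\delta/2)\zeta_p$ outside $[-B,B]$. Let $W=(1-\delta/2)N\br{L,\zeta_p}$. Since $\|\cdot\|_2\le\|\cdot\|_p$, we have $(1-\delta)AX^p\le W$.

Let $\E'$ be the expectation under $\PP_{\mu_p,\delta\zeta_p/2}$, so that $\E_0e^W=1/\E'e^{-W}$. For this measure at most $\Delta$ particles lie outside $[-1,1]$, whence $W\le C\Delta^2$. By Proposition~\ref{pro:disc}, $W\le C\log^4n$ with probability at least $1/2$. Thus $\E_0e^W\le e^{C\log^4n}$, which gives the first bound.

The function $g=2U_{\mu_2}-2U_{\mu_p}$ has bounded variation on $\R$. For $0\le s\le s_*/2$, the measure $\PP_{\nu_s,\zeta_p}$ is proportional to $e^{sN\br{L,g}}\Q_0$. Differentiating in $s$ and using Proposition~\ref{pro:disc}, we get
\[
\log\E_0e^{sN\br{L-\mu_p,g}}=N\int_0^s\bigl(\br{\nu_t-\mu_p,g}+o(1)\bigr)\dd t\le N\bigl(Cs^2+o(1)\bigr).
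\]
Fix $\delta'>0$. This estimate with $s$ small, the Gamma law of Lemma~\ref{lem:polar}, and the bound on $\E_0e^W$ show that each of
\[
\br{L-\mu_p,g},\qquad\br{L-\mu_p,V_p},\qquad\br{L,\zeta_p}
\]
exceeds $\delta'$ with $\Q_0$-probability at most $e^{-n^2/C}$. Up to a constant, $V_2=g+V_p+\zeta_2-\zeta_p$. Moreover $\zeta_2\le C_B\zeta_p+V_2\ind{|x|>B}$. Outside the three exceptional events, therefore,
\[
\frac2n\bigl(\|\x\|_2^2-M\bigr)=\br{L-\mu_p,V_2}\le(2+C_B)\delta'+\frac2nX^2 .
\]
Taking $\delta'$ small gives the second bound.

To obtain~\eqref{eq:upper}, split the expectation according to the event in~\eqref{eq:large}. Off this event, write $X^2=uM$ and use the first bound. On it, use the Cauchy--Schwarz inequality and $\E_0\|\x\|_2^{2q}\le\E_0\|\x\|_p^{2q}\le n^{Cq}=e^{o(n^2)}$.
\end{proof}

We now return to $\Q_s$. Put $K=\log^7n$ and
\[
\Omega_s=\Bigl\{\sup_I|L(I)-\nu_s(I)|\le K/n,\quad\max_j|x_j|\le1+(K/n)^{2/3}\Bigr\}.
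\]

\begin{proposition}[Discrepancy of the tilted gas]\label{pro:tilted}
For large $n$ and all $s\in\cA_n$, we have $\Q_s(\Omega_s^c)\le2e^{-\log^2n}$.
\end{proposition}

\begin{proof}
1) \emph{The case $s\ge0$, with a cutoff.}
Let $B_n=\infty$ if $p>2$, and $B_n=\eps_1\sqrt n$ if $p<2$. In the second case $sB_n^{2-p}\le C\eps_1^{2-p}$. By Lemma~\ref{lem:eq}(ii), we can fix $\eps_1>0$ so that $\omega_s\ge\zeta_p/2$ for $|x|\le B_n$. Let $\omega$ equal $\omega_s$ there and $+\infty$ elsewhere.

By~\eqref{eq:EL} and the identity $q=2sN\br{\nu_s,V_2}$, the measure $\Q_s$ conditioned on $\|\x\|_\infty\le B_n$ has a density with respect to $\PP_{\nu_s,\omega}$ proportional to
\[
\exp\Bigl(\frac q2\bigl(\log(1+u)-u\bigr)\Bigr),\qquad u=\frac{\br{L-\nu_s,V_2}}{\br{\nu_s,V_2}}.
\]
This function is at most $1$. By~\eqref{eq:second} and $q=O(n^2)$, its mean is at least $e^{-C\log^4n}$. Apply Proposition~\ref{pro:disc} with $t=\log^5n$. Since $\zeta_p(x)\ge(x-1)^{3/2}/C$ on $[1,2]$, the conditional probability of $\Omega_s^c$ is at most $e^{C\log^4n-\log^5n}$.

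\smallskip\noindent
2) \emph{Removing the cutoff when $p<2$.}
The measure $\Q_s$ is the image, under the contraction $\x\mapsto(1+s)^{-1/p}\x$, of the probability measure proportional to $\|\x\|_2^q\,\Q_0$. With the constant $u_0=B_n^2/M>0$, it follows that
\[
\Q_s(\|\x\|_\infty>B_n)\le\frac{\E_0\bigl[\|\x\|_2^q\ind{X^2\ge u_0M}\bigr]}{\E_0\|\x\|_2^q}.
\]
By~\eqref{eq:second}, the denominator is at least $\frac12(M-C\log^2n)^{q/2}=M^{q/2}e^{-o(b_n)}$. For the numerator, the assumption $q\le(1-\eps)q_n^*$ and the definition of $\vartheta_p$ give
\[
\frac q2\log(1+\delta+u)\le\Bigl(1-\frac\eps2\Bigr)b_n\bigl(\vartheta_p\delta+u^{p/2}\bigr).
\]
If $\delta$ is small in terms of $p$, $\eps$ and $u_0$, the supremum in~\eqref{eq:upper} is therefore at most $e^{-b_n/C}$. Hence $\Q_s(\|\x\|_\infty>B_n)\le e^{-b_n/C}$.

\smallskip\noindent
3) \emph{The case $s<0$.}
Now $q<0$, and $\Q_s$ is the $\x$-marginal of the probability measure on $\R^n\times(0,\infty)$ with density proportional to
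\[
t^{|q|/2-1}\,e^{-N\br{L,(1+s)V_p+tV_2}}J(\x).
\]
To each $t$ we associate $\sigma\in[-1,0)$ and $\varrho>0$. If $p<\infty$, they are determined by
\[
\varrho=\Bigl(\frac{1+\sigma}{1+s}\Bigr)^{1/p},\qquad t=\frac{|\sigma|}{\varrho^2}.
\]
If $p=\infty$, we take $\sigma=-\min(t,1)$ and $\varrho=\min(1,t^{-1/2})$. In both cases $\sigma$ is a nonincreasing function of $t$, and $(\sigma,\varrho)=(s,1)$ at $t=|s|$. Uniformly in $s$, for $t>0$ with $|t+s|\le1/C$, the pair $(\sigma,\varrho)$ is Lipschitz in $t$ and the derivative of $\tau(\sigma)$ is at most $-1/C$.

By~\eqref{eq:EL}, given $t$, the vector $\x/\varrho$ has law $\PP_{\nu_\sigma,\omega}$ for some $\omega\ge\min(\zeta_p,\zeta_2)$ that vanishes on $[-1,1]$. Thus Proposition~\ref{pro:disc} and~\eqref{eq:second} apply uniformly in $t$. If $e^{g}$ denotes the density of $\log t$, we obtain
\[
g'(\log t)=\frac{|q|}2-N\,\E\bigl[t\br{L,V_2}\bigm|t\bigr]
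=\frac N2\Bigl(\tau(\sigma)-\tau(s)+O\Bigl(\frac{\log^2n}n\Bigr)\Bigr).
\]
Let $\delta_n=n^{-1}\log^3n$. Then $g'\le-N\delta_n/C$ for $t\ge|s|+\delta_n/2$, and $g'\ge N\delta_n/C$ for $0<t\le|s|-\delta_n/2$. On either tail of $\{|t+s|\ge\delta_n\}$, moving $\log t$ by $\delta_n/4$ towards $\log|s|$ multiplies the density by at least $e^{N\delta_n^2/C}$. So each tail has probability at most $e^{-(\log n)^6/C}$.

If $|t+s|<\delta_n$, then $|\sigma-s|+|\varrho-1|\le C\delta_n$. It follows that $|\nu_\sigma(I/\varrho)-\nu_s(I)|\le C\delta_n$ for all intervals $I$: when $p<\infty$ the function $x\rho_\sigma(x)$ is bounded, and when $p=\infty$ we have $\varrho=1$. We conclude by applying Proposition~\ref{pro:disc} to $\x/\varrho$, with deviation parameter $\log^2n$.
\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

\subsection{The partition function}

The next lemma is proved in Section~\ref{sec:properties}.

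\begin{lemma}[Transport]\label{lem:transport}
For $s_0\in\cA$ there are odd increasing homeomorphisms $\Theta_s$ of $\R$, $s\in\cA$, which send $\nu_{s_0}$ to $\nu_s$, equal the identity outside $(-1,1)$, and satisfy $\Theta_{s_0}=\mathrm{Id}$. The map $(s,x)\mapsto\Theta_s(x)$ is smooth on $\cA\times(0,1]$. For $x\notin\{0,\pm1\}$ and $j,k\ge0$,
\[
\Theta_s'(x)\ge1/C,\qquad|\partial_s^j\partial_x^k\Theta_s(x)|\le C_{j,k}|x|^{1-k},
\]
uniformly in $s$ and $s_0$.
\end{lemma}

Write $D\chi(x,y)=(\chi(x)-\chi(y))/(x-y)$, with $D\chi(x,x)=\chi'(x)$. Let $\ell(x)=\dist(x,\{0,\pm1\})$. Almost surely, no particle lies at $0$ or $\pm1$.

\begin{lemma}[Linear and quadratic statistics]\label{lem:quad}
Let $\chi_1,\dots,\chi_r$ be Lipschitz functions on $\R$, smooth off $\{0,\pm1\}$, with $|\chi_i^{(k)}|\le C\ell^{1-k}$ for $k=1,2,3$. Put $\Pi=\prod_iD\chi_i$ and $\xi=n(L-\nu_s)$. On $\Omega_s$,
\[
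\Bigl|\iint\Pi\,\dd\xi\,\dd\xi\Bigr|+\Bigl|\int\Pi(x,x)\,\xi(\dd x)\Bigr|+\Bigl|\int\Pi(x,0)\,\xi(\dd x)\Bigr|\le C\log^{16}n.
\]
\end{lemma}

\begin{proof}
On $\Omega_s$ the measure $\xi$ is carried by $[-2,2]$. Cut this interval into three intervals of length $n^{-C}$ centered at $0,\pm1$, each of $\nu_s$-mass at most $1/n$, and $O(\log n)$ intervals $I$ with $|I|\le\inf_I\ell$. On each of the first three, $\xi$ has total variation at most $K+2$. On the others, integration by parts gives $|\int_Ig\,\dd\xi|\le K(\sup_I|g|+\int_I|g'|)$. Hence, for $g$ of class $\mathcal C^1$ off $\{0,\pm1\}$,
\begin{equation}\label{eq:linear}
|\br{\xi,g}|\le CK\log n\,\sup\bigl(|g|+\ell|g'|\bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:kernel}
|\partial_x^i\partial_y^j\Pi(x,y)|\le C\ell(x)^{-i}\ell(y)^{-j},\qquad i,j\in\{0,1\}.
\end{equation}
These bounds are stable under products, so we may take $\Pi=D\chi$. It is bounded because $\chi$ is Lipschitz. For the derivatives, let $\ell_0$ be the largest value of $\ell$ among the differentiated variables.

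If $|x-y|\le\ell_0/2$, then $\ell\ge\ell_0/2$ between $x$ and $y$, and it suffices to differentiate $D\chi=\int_0^1\chi'(y+t(x-y))\,\dd t$. If $|x-y|>\ell_0/2$, we use
\[
\partial_xD\chi=\frac{\chi'(x)-D\chi}{x-y},\qquad
\partial_x\partial_yD\chi=\frac{\chi'(x)+\chi'(y)-2D\chi}{(x-y)^2}.
\]
This proves~\eqref{eq:kernel}. Applying~\eqref{eq:linear} once in each variable bounds the double integral by $C(K\log n)^2$. One application bounds each of the other two.
\end{proof}

Define
\begin{align*}
\cF(s)={}&N\Bigl(\Sigma(\nu_s)+\frac{\tau(s)}2\log\br{\nu_s,V_2}-(1+s)\br{\nu_s,V_p}\Bigr)\\
&+m\Bigl(-\int\rho_s\log\rho_s-(a-1)U_{\nu_s}(0)\Bigr).
\end{align*}

\begin{proposition}[Derivatives of the free energy]\label{pro:free}
For each $k\ge1$, we have $(\log Z-\cF)^{(k)}=O(\log^{16k}n)$ uniformly on $\cA_n$.
\end{proposition}

\begin{proof}
Fix $s_0\in\cA_n$, and put $\nu=\nu_{s_0}$ and $\xi=n(L-\nu)$. In the integral defining $Z(s)$, substitute $\Theta_s(x_j)$ for each $x_j$. Since $\Theta_s$ is odd, the integrand, including the Jacobian, becomes $J(\x)e^{W_s(\x)}$, where
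\begin{equation}\label{eq:W}
\begin{aligned}
W_s={}&N\iint\log D\Theta_s\,\dd L\,\dd L+m\br{L,g_s}\\
&+\frac{N\tau(s)}2\log\br{L,V_2\circ\Theta_s}-(1+s)N\br{L,V_p\circ\Theta_s}
\end{aligned}
\end{equation}
and $g_s(x)=\log D\Theta_s(x,x)-(a-1)\log D\Theta_s(x,0)$. The term containing $g_s$ collects the Jacobian, the diagonal terms of the double integral, and the factors $|x_j|^c$.

We expand around $L=\nu$. As $\Theta_s$ sends $\nu$ to $\nu_s$, the value of~\eqref{eq:W} at $L=\nu$ is $\cF(s)$, up to a constant independent of $s$. Put
\[
u_s=\frac{\br{L-\nu,V_2\circ\Theta_s}}{\br{\nu_s,V_2}}.
\]
Because $\tau(s)=2s\br{\nu_s,V_2}$, the linear part of the three terms carrying the factor $N$ is
\[
N\bigl\langle L-\nu,\ \bigl(2U_{\nu_s}+sV_2-(1+s)V_p\bigr)\circ\Theta_s-2U_\nu\bigr\rangle.
\]
By~\eqref{eq:EL} and $\omega_s\circ\Theta_s=\omega_s$, this equals $-N\br{L,\omega_s}$ plus a term independent of $s$. We arrive at the exact identity
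\begin{equation}\label{eq:exact}
\frac{Z(s)}{Z(s_0)}=e^{\cF(s)-\cF(s_0)}\,\E_{s_0}e^{Y_s-Y_{s_0}},
\end{equation}
where
\[
Y_s=\frac N{n^2}\iint\log D\Theta_s\,\dd\xi\,\dd\xi+\frac mn\br{\xi,g_s}
+\frac{N\tau(s)}2\bigl(\log(1+u_s)-u_s\bigr)-N\br{L,\omega_s}.
\]

Let $j\ge1$ and let $Y^{(j)}$ denote $\partial_s^jY_s$ at $s=s_0$. We first bound it on $\Omega_{s_0}$. At $s_0$, the function $\partial_s^j\log D\Theta_s$ is a polynomial in the $D\chi_i$, where $\chi_i=\partial_s^i\Theta_s|_{s=s_0}$. These $\chi_i$ satisfy the assumptions of Lemma~\ref{lem:quad}, so the first two terms of $Y_s$ contribute $O(\log^{16}n)$.

The functions $\partial_s^i(V_2\circ\Theta_s)$ are uniformly Lipschitz on $[-2,2]$. Thus $u_s$ and its derivatives are $O(K/n)$, and the third term contributes $O(K^2)$.

For the last term, at most $K$ particles lie outside $[-1,1]$, and none if $p=\infty$. At each of them $\zeta_p+\zeta_2\le CK/n$. This term also contributes $O(K^2)$. Hence $Y^{(j)}=O(\log^{16}n)$ on $\Omega_{s_0}$.

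For an arbitrary configuration and all $s\in\cA$, formula~\eqref{eq:W} and Lemma~\ref{lem:transport} give
\[
|\partial_s^jY_s|=|\partial_s^j(W_s-\cF(s))|\le Cn^2\bigl(1+\br{L,V_p}+|\log\br{L,V_2}|\bigr).
\]
We have $|\log\|\x\|_2-\log\|\x\|_p|\le C\log n$. By Lemma~\ref{lem:polar}, the right-hand side has a finite exponential moment under $\Q_{s_0}$, which justifies differentiating~\eqref{eq:exact} under the expectation near $s_0$. By the same lemma, each of its moments is bounded by a power of $n$. Proposition~\ref{pro:tilted} and the Cauchy--Schwarz inequality now show that $Y^{(j)}$ is $O(\log^{16}n)$ in $L^r(\Q_{s_0})$, for every fixed $r<\infty$.

Finally, the $k$-th derivative of $\log\E_{s_0}e^{Y_s-Y_{s_0}}$ at $s_0$ is a fixed linear combination of products of mixed moments of the $Y^{(j)}$. Each product contains at most $k$ factors $Y^{(j)}$ in total, and H\"older's inequality concludes the proof.
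\end{proof}

\subsection{Below the critical order}

We need one more computation from Section~\ref{sec:properties}.

\begin{lemma}[The coefficients]\label{lem:coeff}
We have $F'(\tau)=\frac12\log(1+\alpha s)-\frac1p\log(1+\eta s)$. Moreover $F''(0)=(p-2)^2/(8p^2)$ and $G''(0)=4\kappa_p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
We regard all quantities as functions of $\tau=q/N$. We write $\equiv$ between two of them if, for each $k\ge2$, their $k$-th derivatives differ by $O(\log^{16k}n)$ in the range~\eqref{eq:range}. In particular, affine functions may be dropped. Note that $d-N=O(n)$, and that $q/N$ and $q/d$ stay in a compact subset of $(-1,\tau(s_*))$.

Stirling's expansion, which may be differentiated term by term, gives for $p<\infty$
\[
\log\Gamma\Bigl(1+\frac{d+q}p\Bigr)\equiv\frac{d+q}p\log\frac{d+q}N\equiv\frac{d+q}p\log(1+\tau).
\]
In the second step, the difference of the two sides is the constant $(d-N)/p$ plus a function with bounded derivatives. For $p=\infty$ all three expressions vanish. Since $1+\tau=(1+s)(1+\eta s)$, formula~\eqref{eq:LambdaZ} and Proposition~\ref{pro:free} yield
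\[
\Lambda(q)\equiv\cF(s)-\frac{d+q}p\log(1+\eta s).
\]
Insert the values from Lemma~\ref{lem:eq}(iii), and use $d+q=N(1+\tau)+(d-N)$ and $d-N=(2-a)m$. This gives
\[
\Lambda(q)\equiv NF(\tau)+(d-N)\Bigl(\alpha s-\frac1p\log(1+\eta s)\Bigr)+mH(s).
\]
By Lemma~\ref{lem:coeff}, the expression multiplying $d-N$ equals $F(\tau)-\tau F'(\tau)+\alpha\tau/2$. Taylor's formula gives
\[
d\,F(q/d)\equiv NF(\tau)+(d-N)\bigl(F(\tau)-\tau F'(\tau)\bigr),\qquad mG(q/d)\equiv mG(\tau)\equiv mH(s).
\]
Hence $\Lambda(q)\equiv d\,F(q/d)+mG(q/d)$, which is the stated bound on $R_n^{(k)}$. The functions $F$, $G$ and $\Lambda(q)-q\,\E\log\HS T$ all vanish to second order at $0$, so $R_n$ does too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:var}]
By Theorem~\ref{thm:profile} and Lemma~\ref{lem:coeff}, in the range~\eqref{eq:range},
\begin{equation}\label{eq:Lambda2}
\Lambda''(q)=\frac{(p-2)^2}{8p^2d}+\frac{2(2-\beta)\kappa_p\,n}{d^2}+O\Bigl(\frac{|q|+\log^{32}n}{d^2}\Bigr).
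\end{equation}
As $\Lambda(0)=0$, the mean value theorem for divided differences gives
\[
\log\frac{I_q}{I_2}=\frac{\Lambda(q)}q-\frac{\Lambda(2)}2=\frac{q-2}2\,\Lambda''(q')
\]
for some $q'$ in the convex hull of $\{0,2,q\}$. This proves the theorem.

The normalized variance in the corollary equals $d\,((I_4/I_2)^4-1)$, so its expansion follows. For fixed real $t$, the value $q=t\sqrt d$ eventually lies in~\eqref{eq:range}. By~\eqref{eq:Lambda2},
\[
\Lambda(t\sqrt d)-t\sqrt d\,\Lambda'(0)\longrightarrow\frac{t^2(p-2)^2}{16p^2},
\]
which gives the Gaussian limit.
\end{proof}

\subsection{Past the critical order}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}(i)]
We start with a lower bound. By Proposition~\ref{pro:disc} and~\eqref{eq:second}, with $\Q_0$-probability at least $1/2$,
\[
\max_{j\ge2}|x_j|\le2\qquad\text{and}\qquad\sum_{j\ge2}x_j^2\ge M-\log^3n .
\]
Given such $x_2,\dots,x_n$, the density of $x_1$ is proportional to
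\[
\varphi(x)=|x|^ce^{-A|x|^p}\prod_{j\ge2}|x^a-x_j^a|^\beta\le\bigl((2+|x|)e^{-\gamma_p|x|^p}\bigr)^{a\beta n}.
\]
Thus $\int\varphi\le e^{Cn}$, while $\varphi(x)\ge e^{-Ax^p}$ for $x\ge3$. Restricting to $x_1\in[y,y+1]$ gives
\begin{equation}\label{eq:lower}
\E_0\|\x\|_2^q\ge e^{-Cn-A(y+1)^p}\bigl(M-\log^3n+y^2\bigr)^{q/2}\qquad(y\ge3,\ q>0).
\end{equation}

Suppose that $q/q_n^*\to t$. Then $n=o(q)$, $q=o(d)$ and $b_n/q\to1/(2t\vartheta_p)$. By~\eqref{eq:polar} and $\E_0\|\x\|_2^2\sim M$,
\[
I_q/I_2\sim M^{-1/2}(\E_0\|\x\|_2^q)^{1/q}.
\]
The lower bound on the limit follows from~\eqref{eq:lower} with $y=3+\sqrt{uM}$. The upper bound follows from~\eqref{eq:upper} with $u_0=0$, on letting $n\to\infty$ and then $\delta\to0$. By the definition of $\vartheta_p$, the limit exceeds $1$ if and only if $t>1$.

Suppose now that $q/q_n^*\to\infty$. Then $y=(q/(pA))^{1/p}$ satisfies $y/\sqrt n\to\infty$. From $\|\x\|_2\le B\sqrt n+X$ and~\eqref{eq:large},
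\[
(\E_0\|\x\|_2^q)^{1/q}\le B\sqrt n+(1+o(1))\sup_{z\ge0}ze^{-(1-\delta)Az^p/q}
=\frac{(1+o(1))\,y}{(e(1-\delta))^{1/p}}.
\]
Together with~\eqref{eq:lower}, this shows that $(\E_0\|\x\|_2^q)^{1/q}\sim e^{-1/p}y$. It remains to use~\eqref{eq:polar} and Stirling's formula in the form
\[
\Bigl(\frac{\Gamma(1+(d+q)/p)}{\Gamma(1+d/p)}\Bigr)^{1/q}\sim\Bigl(\frac{d+q}{ep}\Bigr)^{1/p}\Bigl(1+\frac qd\Bigr)^{d/(pq)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}(ii)]
Let $\hat L$ be the measure $L$ built from the eigenvalues ($a=1$) or singular values ($a=2$) of $(n/(2p\gamma_p))^{1/p}T$. For $p=\infty$, use $T$ itself. Then $\hat L$ belongs to the weakly compact set $\mathcal K$ of probability measures $\lambda$, even if $a=2$, with $\br{\lambda,V_p}\le1/p$. In this normalization, \cite[Theorems~1.1, 1.3 and~1.5]{KPT} state that $\hat L$ satisfies a large deviation principle on $\mathcal K$ with speed $d$ and good rate function $\Sigma(\mu_p)-\Sigma(\lambda)$. This function vanishes only at $\mu_p$.

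Since $p>2$, the map $\lambda\mapsto\br{\lambda,V_2}$ is bounded and continuous on $\mathcal K$. By Varadhan's lemma, $\tau\log(I_q/I_2)$ converges to
\[
\tilde F(\tau)=\max_{\lambda\in\mathcal K}\Bigl(\Sigma(\lambda)-\Sigma(\mu_p)+\frac\tau2\log\frac{\br{\lambda,V_2}}{\br{\mu_p,V_2}}\Bigr).
\]
Write $\tau=\tau(s)$ with $s>s_*$. Dilate a maximizer by the factor $(1+\eta s)^{1/p}$ and call the result $\lambda$. Then $\br{\lambda,V_p}\le\br{\nu_s,V_p}$. By Lemma~\ref{lem:eq}(iii), the inequality $\log u\le u-1$ and~\eqref{eq:EL},
\begin{align*}
\tilde F(\tau)-F(\tau)&=\Sigma(\lambda)-\Sigma(\nu_s)+\frac\tau2\log\frac{\br{\lambda,V_2}}{\br{\nu_s,V_2}}\\
&\le\Sigma(\lambda-\nu_s)+\br{\lambda-\nu_s,\,2U_{\nu_s}+sV_2}\\
&=\Sigma(\lambda-\nu_s)+(1+s)\br{\lambda-\nu_s,V_p}-\br{\lambda,\omega_s}\ \le\ \Sigma(\lambda-\nu_s),
\end{align*}
because $\omega_s\ge0$. The signed measure $\lambda-\nu_s$ has mass zero, finite energy and a finite second moment. It is nonzero, since $\nu_s$ is not a positive measure. The logarithmic kernel is strictly negative definite on such measures, so $\tilde F(\tau)<F(\tau)$.
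\end{proof}

\section{The equilibrium measures and their transport}\label{sec:properties}

\subsection{Explicit computations}

The facts about $\mu_p$ used below are classical, see \cite[Section~IV.5]{ST} and \cite[Section~5]{DFGZ}. We derive them in a form valid for all $p>0$.

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
For $p=\infty$, we have $U_{\mu_\infty}=-\log2$ on $[-1,1]$ and $w=2(1-x^2)$, from which (i) and (ii) follow. Let $p<\infty$. The measure $\mu_p$ is the mixture of the arcsine laws on $[-t,t]$ with weight $pt^{p-1}\dd t$ on $[0,1]$. Consequently $U_{\mu_p}(0)=-\log2-1/p$ and, for $x>0$,
\[
U_{\mu_p}'(x)=\int_0^{\min(x,1)}\frac{pt^{p-1}\,\dd t}{\sqrt{x^2-t^2}},\qquad\text{whereas}\qquad
\frac12V_p'(x)=\int_0^x\frac{pt^{p-1}\,\dd t}{\sqrt{x^2-t^2}}.
\]
So $\zeta_p=0$ on $[-1,1]$ and $\zeta_p\le V_p$. The substitution $t^2=x^2+(1-x^2)v^2$ gives $f_p=hf_2$ on $(-1,1)$ and $\zeta_p'(x)=4h(x)\sqrt{x^2-1}=h(x)\zeta_2'(x)$ for $x>1$, where
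\begin{equation}\label{eq:h}
h(x)=\frac p2\int_0^1\bigl(v^2+(1-v^2)x^2\bigr)^{p/2-1}\dd v .
\end{equation}
We have $h(1)=p/2$. If $p>2$, then $h$ increases with $|x|$ from $h(0)=p/(2p-2)$. If $p<2$, it decreases, and $h(x)\ge\frac p2|x|^{p-2}$ for $|x|\ge1$. In that case the inequality $v^2+(1-v^2)x^2\ge\max(v,|x|)^2$ on $[-1,1]$ also gives $h(x)\le C|x|^{\theta-1}$ there, with $\theta=\min(p,1)/2$. These observations prove (i) and (ii).

For (iii), the mixture representation gives $\br{\mu_p,V_r}=\frac2r\cdot\frac p{p+r}$. With the value of $U_{\mu_p}(0)$, this yields the first four identities. For the last one, integrate~\eqref{eq:EL} against $\nu_s$:
\[
\frac{1+\tau}p-\frac\tau2=2\Sigma(\nu_s)+2\log2+\frac2p-2\alpha s.\qedhere
\]
\end{proof}

For $p<\infty$ and $0<x<1$ we have $f_p(x)=px^{p-1}\int_x^1v^{-p}f_\infty(v)\,\dd v$, and so $(xf_p)'=p(f_p-f_\infty)$. It follows, also for $p=\infty$, that
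\begin{equation}\label{eq:primitive}
\Bigl(\frac{xf_p}p-\frac{xf_2}2\Bigr)'=f_p-f_2\qquad(0<|x|<1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:coeff}]
We use $\eta=\alpha(1+\eta)$ and $\tau=(1+\eta)s(1+\alpha s)$. The partial derivative in $s$ of the expression defining $F$ is
\[
\frac{\alpha\tau}{2(1+\alpha s)}-\frac{\eta(1+\tau)}{p(1+\eta s)}+\alpha=\frac\eta2+\alpha\eta s=\frac\alpha2\,\tau'(s).
\]
It cancels the contribution of the term $-\alpha\tau/2$, which gives the formula for $F'$. Then $F''(0)=(\alpha/2-\eta/p)/(1+\eta)=\alpha^2/2$.

Since $\rho_s=(1+s-sw)f_p$ with $w$ bounded, $H$ is analytic on $(-1,s_*)$, and
\[
H'(0)=-\int(f_p-f_2)\log f_p-\alpha,\qquad H''(0)=1-\int\frac{f_2^2}{f_p}.
\]
From $\tau'(0)=1+\eta$ and $\tau''(0)=2\eta$ we get
\[
G''(0)=\frac{(p+2)^2}{4p^2}\bigl(H''(0)-2\alpha H'(0)\bigr).
\]
We integrate by parts using~\eqref{eq:primitive}; the boundary terms vanish at $0$ and $\pm1$. For $p<\infty$, since $f_2f_\infty=2/\pi^2$,
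\[
H'(0)=\int_{-1}^1\Bigl(\frac{f_p}p-\frac{f_2}2\Bigr)\Bigl(p-1-\frac{pf_\infty}{f_p}\Bigr)\dd x-\alpha
=\frac p{\pi^2}\int_{-1}^1\frac{\dd x}{f_p}-\frac p2 .
\]
With $f_2^2=4(1-x^2)/\pi^2$, this gives $G''(0)=4\kappa_p$. For $p=\infty$ we find $H'(0)=-\int x^2f_\infty-\frac12=-1$ and $H''(0)=-\frac12$, so $G''(0)=\frac18$.
\end{proof}

\subsection{Regularity of the transport}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
We first check that $u\mapsto w(e^u)$ has bounded derivatives of all orders on $(-\infty,0]$. This is clear for $p=\infty$. For $p<\infty$ and $0<v<1$, the integrand of~\eqref{eq:h} at $x=e^u$ is a multiple of a translate of $(1+e^{2u})^{p/2-1}$. Each derivative of this function is bounded by a constant times the function itself. Hence $|\partial_u^kh(e^u)|\le C_kh(e^u)$. The claim follows, because $w=1/h$ is bounded.

By Lemma~\ref{lem:eq}(i), $1+s-sw\ge1/C$ for $s\in\cA$. Therefore
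\[
b(s,u)=\frac{w(e^u)/2-1/p}{1+s-sw(e^u)}
\]
is bounded on $\cA\times(-\infty,0]$, together with all its partial derivatives. It vanishes at $u=0$, since $w(1)=2/p$. The flow of $\dot u=b(s,u)$, started at time $s_0$, thus consists of diffeomorphisms $u\mapsto u+\phi(s,u)$ of $(-\infty,0]$. By Gronwall's lemma, $\phi$ and all its partial derivatives are bounded, and $1+\partial_u\phi\ge1/C$.

Set $\Theta_s(x)=xe^{\phi(s,\log|x|)}$ for $0<|x|\le1$, and $\Theta_s(x)=x$ otherwise. The stated bounds follow from the chain rule. On $0<|x|<1$, $\Theta_s$ is the flow of the field $\psi_s(x)=x\,b(s,\log|x|)$, and $\psi_s\rho_s=xf_2/2-xf_p/p$. By~\eqref{eq:primitive},
\[
\partial_s\rho_s+\partial_x(\psi_s\rho_s)=0 .
\]
Hence $(\rho_s\circ\Theta_s)\,\Theta_s'=\rho_{s_0}$, that is, $\Theta_s$ sends $\nu_{s_0}$ to $\nu_s$.
\end{proof}

\end{document}
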